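\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OP}{\Omega_{\Phi}}
\newcommand{\OS}{\Omega_{\Psi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Geometric realization in a prescribed automorphism]{Geometric realization of arbitrary substitution tilings in a prescribed toral automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Gambaudo showed that a substitution tiling space whose inflation $\Lambda$ is unimodular and hyperbolic has a finite-to-one semi-conjugacy into a hyperbolic toral automorphism determined by $\Lambda$. We remove both hypotheses, prescribe the automorphism, and make the semi-conjugacy almost everywhere one-to-one. The price, which is unavoidable, is a coloring of the tiles that is almost surely determined by the uncolored tiling. Any hyperbolic automorphism will serve if its entropy exceeds $\log|\det\Lambda|$ and its spectral radius is less than the modulus of each eigenvalue of $\Lambda$. For self-similar tilings whose inflation factor is not an algebraic unit, these two conditions are also necessary. In particular, every self-similar tiling space of $\R^n$ with factor at least $2$ is realized in $\T^{n+2}$, and for non-unit factors this dimension is optimal.
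\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite family of polyhedra in $\R^n$, the {\bf prototiles}. They may carry marks, so that different prototiles can occupy the same set. A {\bf tile} is a translate of a prototile, which is called its {\bf type}. A {\bf tiling} is a cover of $\R^n$ by tiles that have disjoint interiors and meet face to face. A {\bf substitution} $\Phi$ consists of an expanding linear map $\Lambda$, the {\bf inflation}, and a rule that subdivides $\Lambda t$ into tiles for each prototile $t$. Its {\bf tiling space} $\OP$ is the set of tilings whose finite patches all occur, up to translation, in the patches $\Phi^j(t)$. Two tilings are close when a small translation makes them agree on a large ball about the origin.

As in \cite{BG}, every substitution is understood to be:
\begin{itemize}
\item {\bf primitive}: for some $j$, each $\Phi^j(t)$ contains tiles of all types;
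\item of {\bf finite local complexity} (FLC): up to translation, only finitely many patches of a given diameter occur in $\OP$;
\item {\bf non-periodic}: no tiling in $\OP$ is fixed by a nonzero translation.
\end{itemize}
Then $\OP$ is compact, and the translation action is minimal with a unique invariant probability measure $\mu$. Inflating and subdividing defines a homeomorphism $\Phi$ of $\OP$ that is ergodic for $\mu$ and satisfies $\Phi(T-v)=\Phi(T)-\Lambda v$ (\cite{AP,So}). The eigenvalues of $\Lambda$ are algebraic integers (\cite{KS}).

Geometric realization asks for a model of $(\OP,\Phi)$ inside a hyperbolic toral automorphism. Barge and Gambaudo \cite[Theorem 1]{BG} provide one when all eigenvalues of $\Lambda$ are units ($\Phi$ is {\bf unimodular}) and none has a conjugate on the unit circle ($\Phi$ is {\bf hyperbolic}). Their semi-conjugacy is finite-to-one and injective on first cohomology. It is a.e.\ $r$-to-one, where $r$ may exceed $1$, and its target is dictated by $\Phi$. They record a remark of Kwapisz that the non-unimodular hyperbolic case can be approached through compact covers. In the Pisot family case, \cite{BK} gives a finite-to-one map onto a torus or a solenoid. For pseudo-Anosov maps the analogous construction is due to Fathi \cite{Fa}; see also \cite{BKw}.

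All of these maps come from a hyperbolic part of the first cohomology, and a tiling space need not have such a part. Our first goal is to show that the missing cohomology can always be created by coloring the tiles, with no effect on the measurable dynamics. Our second goal is to determine which automorphisms can then serve as targets. The answer resembles Krieger's embedding theorem for subshifts \cite{Kr}, with a bound on the spectral radius accompanying the bound on entropy. For merely measurable embeddings into toral automorphisms, entropy alone suffices (\cite{LT,QS}). Invariant sets of intermediate dimension in toral automorphisms were constructed by Hancock, Przytycki and Irwin (\cite{Ha,Pr,Ir}), but without prescribing the dynamics on them.

The construction runs as follows. About once in every $k$ levels of the substitution hierarchy, each supertile receives a point of $\Z^N$, its height, found by interpolating the previous heights and rounding. The bound on the spectral radius keeps neighboring heights close, so finitely many colors can record them. Before interpolating, we displace each height by a vector that encodes the location of its supertile in the hierarchy; the entropy bound leaves room for this. A clock decides at which levels heights are assigned, so that $\Phi$ need not be replaced by a power. Global shadowing then converts the heights into a semi-conjugacy.

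Global shadowing is the technique of \cite{Fr,Fa,BG}. The use of markers and block codes follows \cite{Kr}, and perturbation at all scales recalls Assouad's embedding \cite{As}. The clock is a variant of \v{C}ern\'y's synchronizing automaton \cite{Ce}. Working up to an a.e.\ one-to-one extension is in the spirit of Adler and Marcus \cite{AM}; such extensions are quite different from the finite covers classified in \cite{GLS}.

\section{Main results}

A substitution $\Psi$ is a {\bf coloring} of $\Phi$ if it has the same inflation, its prototiles are copies of those of $\Phi$ with additional marks, and erasing these marks turns the rule of $\Psi$ into that of $\Phi$. Erasure defines a surjection $\pi:\OS\to\OP$ that commutes with translation and satisfies $\pi\circ\Psi=\Phi\circ\pi$. The fibers of $\pi$ have bounded cardinality. Indeed, finitely many distinct points $S$ of a fiber are distinguished, for large $j$, by the marks on the boundedly many tiles of $\Psi^{-j}(S)$ that meet the unit ball. The coloring is {\bf tight} if $\mu$-a.e.\ tiling has exactly one preimage. In that case $\pi$ is a measurable isomorphism both of the translation actions and of the substitution maps.

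A matrix $A\in GL_N(\Z)$ with no eigenvalue on the unit circle induces a hyperbolic automorphism $F_A$ of $\T^N=\R^N/\Z^N$. Let $\rho(A)$ be its spectral radius and let $M(A)$ be the product of the moduli of its expanding eigenvalues, so that $F_A$ has entropy $\log M(A)$. A {\bf realization} of $\Psi$ in $F_A$ is a finite-to-one continuous map $G:\OS\to\T^N$ such that $G\circ\Psi=F_A\circ G$ and $G^*:H^1(\T^N;\Z)\to H^1(\OS;\Z)$ is injective (\v{C}ech cohomology). Throughout,
$$\theta:=|\det\Lambda|,\qquad \lambda:=\min\{|\nu|:\nu\text{ is an eigenvalue of }\Lambda\}.$$

\begin{theorem}\label{main}
Let $\Phi$ be any substitution and let $A\in GL_N(\Z)$ be any hyperbolic matrix with
\begin{equation}\label{cond}
\rho(A)<\lambda\qquad\text{and}\qquad M(A)>\theta.
\end{equation}
Then some tight coloring $\Psi$ of $\Phi$ has a realization $G$ in $F_A$. The fibers of $G$ have bounded cardinality, and $G^{-1}(G(S))=\{S\}$ for almost every $S\in\OS$.
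\end{theorem}

Matrices satisfying \eqref{cond} always exist.

\begin{corollary}\label{exists}
Let $a=\max\{3,\lceil\theta\rceil\}$ and choose $m$ with $\lambda^m\ge a+1$. Then Theorem \ref{main} applies to the companion matrix $A$ of $x^{m+1}+ax-1$. In particular, every tiling space $\OP$ has a $\Phi$-invariant subset of full measure that maps continuously, injectively and equivariantly into $(\T^{m+1},F_A)$.
\end{corollary}

Theorem \ref{main} and Corollary \ref{exists} are proved in Section \ref{realization}. For the converse, define the {\bf slow subspace} $W\subset\R^n$ to be the sum of the real generalized eigenspaces of $\Lambda$ for the eigenvalues of modulus $\lambda$.

\begin{theorem}\label{converse}
Suppose that a tight coloring of $\Phi$ has a realization in a hyperbolic automorphism $F_A$. Then $\rho(A)\le\rho(\Lambda)$ and $M(A)\ge\theta$. If moreover $W$ acts minimally on $\OP$ and no eigenvalue of $\Lambda$ is a unit, then \eqref{cond} holds.
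\end{theorem}

\begin{corollary}\label{iff}
Suppose that all eigenvalues of $\Lambda$ have modulus $\lambda$, as is the case when $n=1$ or $\Lambda$ is a similarity.
\begin{itemize}
\item If $\lambda$ is not a unit, then a tight coloring of $\Phi$ has a realization in $F_A$ if and only if $\rho(A)<\lambda$ and $M(A)>\lambda^n$. This forces $N\ge n+2$.
\item If $\lambda\ge2$, then a tight coloring of $\Phi$ has an a.e.\ one-to-one realization in a hyperbolic automorphism of $\T^{n+2}$.
\end{itemize}
\end{corollary}

The next statement shows that Theorem \ref{main} cannot do without the coloring or the word ``almost''.

\begin{prop}\label{obstructions}
Let $G:\OP\to\T^N$ be continuous with $G\circ\Phi=F_A\circ G$, where $A$ is hyperbolic.
\begin{itemize}
\item[(i)] If $\Phi^*$ on $H^1(\OP;\Q)$ has no eigenvalue in common with $A$, then $G$ is constant.
\item[(ii)] $G$ is not injective.
\end{itemize}
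\end{prop}

These three results are proved in Section \ref{necessity}. In dimension one, each eigenvalue of $\Phi^*$ on $H^1(\OP;\Q)$ is a root of unity or an eigenvalue of the incidence matrix (\cite{BD}). This is used in the following examples.

\begin{example}
The Thue--Morse substitution is not unimodular; its incidence matrix has eigenvalues $2$ and $0$. Every continuous semi-conjugacy from its tiling space to a hyperbolic toral automorphism is therefore constant. Yet a tight coloring has an a.e.\ one-to-one realization in the automorphism of $\T^3$ given by $x^3+3x-1$.
\end{example}

\begin{example}
The substitution $1\mapsto12$, $2\mapsto13$, $3\mapsto4$, $4\mapsto2$ is unimodular but not hyperbolic. Its characteristic polynomial $x^4-x^3-x^2-x+1$ is the minimal polynomial of the Salem number $1.722\ldots$. Again all semi-conjugacies on $\OP$ are constant, while a tight coloring has an a.e.\ one-to-one realization in the automorphism of $\T^4$ given by $x^4+3x-1$.
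\end{example}

\begin{remark}
Theorem \ref{main} does not reprove the theorem of \cite{BG}, which needs no coloring and whose matrix has $\rho(A)\ge\lambda$. When all eigenvalues of $\Lambda$ have modulus $\lambda$ and $\lambda$ is a unit, our results leave undecided only the boundary cases $\rho(A)=\lambda$ and $M(A)=\theta$. For general $\Lambda$ outside the scope of the last assertion of Theorem \ref{converse}, they also leave open the range $\lambda\le\rho(A)\le\rho(\Lambda)$.
\end{remark}

\section{Semi-conjugacies and cohomology}

Let $A\in GL_N(\Z)$ be hyperbolic, with stable and unstable subspaces $E^s$ and $E^u$. Write $z=z^s+z^u$ accordingly and let $u=\dim E^u$. Neither subspace contains a nonzero lattice vector. Choose $\kappa<1$ and norms on $\R^n$ and $\R^N$ so that $|\Lambda^{-1}v|\le\kappa|v|$ and
$$\|z\|=\max(\|z^s\|,\|z^u\|),\qquad\|Az^s\|\le\kappa\|z^s\|,\qquad\|A^{-1}z^u\|\le\kappa\|z^u\|.$$
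Let $[z]\in\Z^N$ have coordinates $\lfloor z_i+\frac12\rfloor$, and scale the norm so that $\|z-[z]\|\le1$. Put $L=\max(\|A\|,\|A^{-1}\|)$.

Let $\Psi$ be any substitution with inflation $\Lambda$ and let $G:\OS\to\T^N$ be continuous with $G\circ\Psi=F_A\circ G$. Define the {\bf displacement} $D(S,v)\in\R^N$ by lifting $v\mapsto G(S-v)-G(S)$ with $D(S,0)=0$. It is continuous, and
\begin{equation}\label{cocycle}
D(S,v+v')=D(S,v)+D(S-v,v'),\qquad D(\Psi S,\Lambda v)=AD(S,v).
\end{equation}
The first identity gives $\|D(S,v)\|\le C(1+|v|)$. The second then shows that $A^{-j}D(S,v)$ is bounded for $j\ge0$, so $D(S,v)\in E^u$. We identify $H^1(\T^N;\Z)$ with the integer row vectors.

\begin{lemma}\label{displacement}
\begin{itemize}
\item[(i)] If $S$ and $S'$ agree on a large enough ball about $0$, then $G(S')-G(S)$ is represented by a small vector in $E^s$.
\item[(ii)] Every element of $\ker G^*$ annihilates all the vectors $D(S,v)$. If these vectors span $E^u$, then $G^*$ is injective.
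\item[(iii)] If $G^*$ is injective and $\xi\ne0$ is a complex row vector with $\xi A=\nu\xi$ and $|\nu|>1$, then $\xi D$ is not identically zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The forward $F_A$-orbits of $G(S)$ and $G(S')$ remain close.

(ii) The annihilator $V\subset\R^N$ of $\ker G^*$ is a rational $A$-invariant subspace. For $\chi\in\ker G^*$ the map $\chi\circ G$ lifts to $\R$, so $\chi D$ is bounded. Thus $D$ is bounded modulo $V$. Letting $j\to\infty$ in $D(S,v)=A^{-j}D(\Psi^jS,\Lambda^jv)$ gives $D(S,v)\in V$. If $E^u\subset V$, then $A$ induces on $\R^N/V$ a contraction of determinant $\pm1$, so $V=\R^N$.

(iii) Suppose that $\xi D=0$. Since $\xi$ annihilates $E^s$, part (i) shows that $\xi G_U$ is constant for each lift $G_U$ of $G$ over a small open set $U$. The \v{C}ech cocycle $\xi(G_U-G_{U'})$, which represents $G^*\xi$, is then a coboundary. As $H^1(\OS;\C)=H^1(\OS;\Z)\otimes\C$, this contradicts injectivity.
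\end{proof}

\section{Cells and clocks}

From here through Section \ref{realization}, $\Phi$ and $A$ satisfy \eqref{cond}. Then
$$u\log\rho(A)\ge\log M(A)>\log\theta\ge n\log\lambda>n\log\rho(A),$$
so $u>n$.

Given $T\in\OP$ and $j\in\Z$, the tiles of $\Lambda^{-j}\Phi^j(T)$ are the {\bf cells} of $T$ of {\bf level} $j$. We write $\ell(\sigma)$ for the level of $\sigma$. Each cell lies in a unique cell of the preceding level, its {\bf parent}. The ancestor of $\sigma$ of level $\ell(\sigma)-i$ is denoted $\sigma^{(i)}$. Cells {\bf touch} if they intersect, and a {\bf chain} is a nested sequence of cells, one of each level. Put
$$|v|_j=|\Lambda^jv|,\qquad\|z\|_j=\|A^jz\|.$$
Distances from a cell, and neighborhoods of it, are measured in the norm of its level. Let $\Delta$ bound the diameters of the prototiles. Choosing an interior point of each prototile gives an interior point $x_\sigma$ of each cell $\sigma$.

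The {\bf step} of a cell is the type of its parent together with its position in that parent. The steps of its ancestors, in order of increasing level and ending with its own, form its {\bf ancestry}. Fix $s\ge2$ so large that:
\begin{itemize}
\item[(S1)] for some prototile $t$, the patch $\Phi^s(t)$ contains two translates of $t$ whose $3\Delta$-neighborhoods lie in $\Lambda^st$;
\item[(S2)] distinct touching cells of the same level differ in their last $2s$ steps;
\item[(S3)] each patch $\Phi^{2s}(t')$, $t'$ a prototile, has more than $N$ tiles.
\end{itemize}
Primitivity gives (S1) and (S3). If (S2) failed for $\sigma,\sigma'$, then $\sigma^{(2s)}$ and $\sigma'^{(2s)}$ would be distinct cells of one type differing by a translation of length at most $2\Delta\kappa^{2s}$ in their norm. This is impossible for large $s$.

The two tiles in (S1) give different words $\alpha,\beta$ of $s$ steps, each leading from type $t$ to type $t$. A cell has {\bf index} $i$, where $i\ge s$, if its ancestry ends with the first $s+i$ steps of $\beta\alpha\alpha\alpha\cdots$. A cell has at most one index, because $i$ is determined by the last step of the ancestry that differs from the step $s$ places earlier. When a cell of large index is under discussion, $\omega_i$ denotes its ancestor of index $i$. The last $2s$ steps of a cell with an index contain a whole block $\alpha$ or $\beta$. Hence:
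\begin{equation}\label{deep}
\text{if $\sigma$ has an index, then its $3\Delta$-neighborhood lies in $\sigma^{(2s)}$.}
\end{equation}

Now let $k\ge4s$ be a multiple of $s$. It will be the last parameter to be fixed. \emph{The letter $C$ denotes constants independent of $k$.} A {\bf clock} on $T$ is an integer-valued function $P$ on its cells such that:
\begin{itemize}
\item[(P1)] if $\tau$ is a child of $\sigma$, then $P(\tau)=P(\sigma)+1$, except that $P(\tau)=P(\sigma)+2$ when $P(\sigma)\equiv1\pmod k$ and $\sigma$ has an index $i$ with $k\le i\le2k^2$ and $k\nmid i$;
\item[(P2)] on the cells of level $\ell(\sigma)$ that touch a given cell $\sigma$, the values of $P$ differ from one another by at most $1$.
\end{itemize}
If $P(\sigma)\equiv0$ or $1$, then by (P1) the descendants of $\sigma^{(2s)}$ do not meet the residue $1$ before level $\ell(\sigma)$. Thus:
\begin{equation}\label{const}
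\text{if $P(\sigma)\equiv0$ or $1$, then $P$ is constant on the cells of level $\ell(\sigma)$ in $\sigma^{(2s)}$.}
\end{equation}

\begin{lemma}\label{clock}
Every tiling has a clock. For every clock, a cell of index $i\ge2k^2$ has $P\equiv i+1\pmod k$.
\end{lemma}

\begin{proof}
Put $P=2$ on level $-J$ and extend to higher levels by (P1). We check (P2) by induction. The cells touching a child of $\sigma$ are children of cells touching $\sigma$. If the exception in (P1) applies to none of the latter, (P2) is inherited. If it applies to one of them, then $P$ is constant on all of them by \eqref{deep} and \eqref{const}, and (P2) again follows. Any two cells have touching ancestors. So, after subtracting suitable multiples of $k$, the values at each cell stay bounded as $J\to\infty$, and a subsequence converges to a clock.

For the second claim, list the indices $i\ge k$ with $P(\omega_i)\equiv1$. The first is less than $2k$. As long as the current one is at most $2k^2$ and is not a multiple of $k$, the next is larger by $k-1$. Hence a multiple of $k$ is reached before $2k+(k-1)^2\le2k^2$. From then on the gaps equal $k$.
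\end{proof}

Given a clock, the $m$-th {\bf generation} $\cG_m$ is the set of cells with $P=mk$. Each chain meets each generation exactly once, so the cells of $\cG_m$ cover $\R^n$ and have disjoint interiors. Each $\tau\in\cG_{m+1}$ lies in a unique $\tau^-\in\cG_m$, its {\bf predecessor}, and $\ell(\tau)-\ell(\tau^-)$ is $k$ or $k-1$. For $\sigma\in\cG_m$, let $\cN(\sigma)$ be the set of cells of $\cG_m$ that touch $\sigma$, including $\sigma$.

\begin{lemma}\label{levels}
The levels of the cells of $\cN(\sigma)$ differ from one another by at most $1$.
\end{lemma}

\begin{proof}
For $\sigma'\in\cN(\sigma)$, take a chain through $\sigma'$ whose members all contain a point of $\sigma\cap\sigma'$. Its member of level $\ell(\sigma)$ touches $\sigma$, so it has $P=mk+i$ with $|i|\le1$. Then $\ell(\sigma')=\ell(\sigma)-i$. By (P2), the values $i=1$ and $i=-1$ cannot both occur.
\end{proof}

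The {\bf slot} of $\sigma\in\cG_m$ consists of its last $2s$ steps and one bit, which records whether $\cN(\sigma)$ contains a cell of smaller level. By (S2) and Lemma \ref{levels}, \emph{distinct touching cells of a generation have different slots}. The {\bf shape} of $\sigma$ is the configuration $\cN(\sigma)$, moved by $v\mapsto\Lambda^{\ell(\sigma)}(v-x_\sigma)$, with the type, slot and relative level of each cell recorded. We call $\sigma$ its center. By FLC, only finitely many shapes occur, even when $k$ and the clock vary.

Fix a small $r>0$, independent of $k$. For $\sigma\in\cG_m$ put
$$\varphi_\sigma(v)=\max\{0,1-\operatorname{dist}(v,\sigma)/r\},\qquad b_\sigma=\varphi_\sigma\Big/\sum_{\sigma'\in\cG_m}\varphi_{\sigma'}.$$
The {\bf core} of $\sigma$ is the set of its points at which $b_\sigma=1$. If $r$ is small enough, the following hold.
\begin{itemize}
\item[(W1)] Any two cells of $\cG_m$ whose functions $\varphi$ are positive at a common point touch.
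\item[(W2)] The point $x_\sigma$ lies in the core of $\sigma$.
\item[(W3)] If $\sigma$ has an index and $\sigma^{(2s)}$ belongs to a generation, then the $2\Delta$-neighborhood of $\sigma$ lies in the core of $\sigma^{(2s)}$.
\end{itemize}
For (W1), note that by FLC there is a definite gap between non-touching cells whose levels differ by at most $1$. Let $v\in\sigma$ and $\varphi_{\sigma'}(v)>0$, and take a chain through $\sigma$ containing $v$. Its member of level $\ell(\sigma')$ touches $\sigma'$. As in Lemma \ref{levels}, the levels of $\sigma$ and $\sigma'$ differ by at most $1$, and so $\sigma'\in\cN(\sigma)$. Lemma \ref{levels} and the same gap now give (W1). Property (W2) follows, and so does (W3), using \eqref{deep}.

Consequently, on $\sigma$ the weights $b_{\sigma'}$ are determined by the shape of $\sigma$ and are $C$-Lipschitz for $|\cdot|_{\ell(\sigma)}$, and $b_\sigma\ge1/C$.

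The {\bf address} of a generation cell $\tau$ consists of the shape of $\tau^-$, the steps leading from $\tau^-$ to $\tau$, and the slot of $\tau$.

\begin{lemma}\label{addresses}
\begin{itemize}
\item[(i)] There are at most $C\theta^k$ addresses.
\item[(ii)] Given the shape and the address of $\sigma$, there are at most $C$ possibilities for the list of addresses of the cells of $\cN(\sigma)$.
\item[(iii)] All generation cells of index at least $2k^2+k$ have the same address $a_*$, whose slot does not depend on $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a volume count. For (ii), let $\sigma'\in\cN(\sigma)$. Then $\sigma'^-\in\cN(\sigma^-)$, and the data locate both $\cN(\sigma^-)$ and $\sigma'$ relative to $\sigma$. So only the shape of $\sigma'^-$ remains to be specified.

For (iii), Lemma \ref{clock} shows that such a cell has index $i\equiv-1\pmod k$ and predecessor $\omega_{i-k}$. By \eqref{deep} and \eqref{const}, the shape of a generation cell with an index is determined by its last $2s$ steps, and its bit is $0$. Since $s\mid k$, none of these data depends on $i$.
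\end{proof}

A generation cell is {\bf special} if both it and its predecessor have address $a_*$. Generation cells of index at least $3k^2$ are special.

\section{Heights and global shadowing}

Fix a tiling with a clock. A {\bf code} is a function $c$ from the generation cells to $E^u$ with $\|c\|\le2$. Given a function $H$ from the generation cells to $\Z^N$, set
$$Y_m(v)=\sum_{\sigma\in\cG_m}b_\sigma(v)\bigl(H(\sigma)+A^{-\ell(\sigma)}c(\sigma)\bigr).$$
We call $H$ a {\bf height function} if, for all $m$:
\begin{itemize}
\item[(H1)] $A^{\ell(\tau)}H(\tau)=[A^{\ell(\tau)}Y_m(x_\tau)]$ for $\tau\in\cG_{m+1}$;
\item[(H2)] $\|H(\sigma')-H(\sigma)\|_{\ell(\sigma)}\le2+2L$ for $\sigma\in\cG_m$ and $\sigma'\in\cN(\sigma)$.
\end{itemize}
Adding a fixed vector of $\Z^N$ to $H$ preserves both conditions.

\begin{lemma}\label{heights}
For large $k$, every clock and code admit a height function, and every height function satisfies
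\begin{equation}\label{close}
\|H(\tau)-Y_m(v)\|_{\ell(\tau)}\le2\qquad(v\in\tau\in\cG_{m+1}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (H2) holds on $\cG_m$ and that $H$ is defined on $\cG_{m+1}$ by (H1). On $\sigma\in\cG_m$, the map $Y_m$ is $C$-Lipschitz from $|\cdot|_{\ell(\sigma)}$ to $\|\cdot\|_{\ell(\sigma)}$. So for $v\in\tau\in\cG_{m+1}$ and $d=\ell(\tau)-\ell(\tau^-)$,
$$\|Y_m(v)-Y_m(x_\tau)\|_{\ell(\tau)}\le C\|A^d\|\,\|\Lambda^{-d}\|\,\Delta.$$
Since $\rho(A)<\lambda$, this is at most $1$ for large $k$, which gives \eqref{close}. Applying \eqref{close} at a common point of two touching cells gives (H2) on $\cG_{m+1}$.

For existence, start with $H=0$ on $\cG_{-J}$ and continue by (H1). Subtract a lattice vector so that $H$ vanishes on one fixed cell. By (H2) and \eqref{close}, the values at each cell then stay bounded as $J\to\infty$. Pass to a convergent subsequence.
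\end{proof}

For a height function $H$, define
$$\Gamma(v)=\lim_{m\to+\infty}Y_m(v)^u+\lim_{m\to-\infty}Y_m(v)^s.$$

\begin{lemma}\label{shadow}
The map $\Gamma:\R^n\to\R^N$ is well defined and continuous. There is $C_0\ge2+2L$, independent of $k$ and of the code, such that for $\sigma\in\cG_m$:
\begin{itemize}
\item[(i)] if $v\in\sigma$, then $\|\Gamma(v)-Y_m(v)\|_{\ell(\sigma)}\le C_0$ and $\|(\Gamma(v)-Y_m(v))^u\|_{\ell(\sigma)}\le C_0\kappa^k$;
\item[(ii)] if $\varphi_\sigma(v)>0$ and $\sigma'\in\cN(\sigma)$, then $\|\Gamma(v)-H(\sigma')\|_{\ell(\sigma)}\le C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a chain through $\sigma$ containing $v$, and let $j_i$ be the level of its member in $\cG_i$. By (H2) and \eqref{close}, $\|Y_i(v)-Y_{i-1}(v)\|_{j_i}\le C$. In the norm $\|\cdot\|_{j_m}$, the unstable parts of these differences for $i>m$ are at most $C\kappa^{j_i-j_m}$, and the stable parts for $i\le m$ are at most $C\kappa^{j_m-j_i}$. Since $j_{i+1}-j_i\ge k-1$, summation gives locally uniform convergence and (i). Part (ii) follows from (i), (W1) and (H2).
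\end{proof}

\section{The choice of code}

The code will be the sum of a coarse part, chosen in general position, and a fine part, chosen at random. Since $M(A)>\theta$, we can fix an integer $K$ with
\begin{equation}\label{K}
\theta^2\,(\theta/M(A))^K<1.
\end{equation}
A {\bf tag} is either a pair consisting of a slot and a number in $\{1,\ldots,K\}$, or the symbol $*$. The slot of $*$ is defined to be that of $a_*$. The set of tags does not depend on $k$.

The tag $*$ will be coded by a homoclinic point. By Minkowski's theorem the slab $\|z^u\|\le1$ contains infinitely many lattice points. Choose one of them, $q$, with $(1-\kappa)\|q^s\|>2C_0$. Put
$$z_i=A^iq^u+\Z^N=-A^iq^s+\Z^N,\qquad\cZ=\{z_i:i\ne0\}\cup\{0\},$$
and let $B$ be the closed ball of radius $2C_0$ in $E^s$. Since $z_i\to0$ as $|i|\to\infty$, the set $\cZ\subset\T^N$ is compact. Moreover,
\begin{equation}\label{homoclinic}
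(z_0+B)\cap\cZ=\emptyset.
\end{equation}
Indeed, suppose that $(A^i-I)q^u=y+w$ with $i\ne0$, $y\in B$ and $w\in\Z^N$. The lattice vectors $w$ and $(A^i-I)q$ have the same unstable part, so they are equal. Then $\|y\|=\|(A^i-I)q^s\|\ge(1-\kappa)\|q^s\|>2C_0$, a contradiction. In the same way, $0\in z_0+B$ would give $\|q^s\|\le2C_0$.

Number the cells of a shape by $l=0,1,\ldots$, with $0$ for the center. Let $d_l\in\{-1,0,1\}$ be their relative levels and $b_l(x)$ their weights at a point $x$ of the center. Below, $\bt=(t_l)$ is a list of tags having the slots prescribed by the shape, and $\bw=(w_l)$ is a list of lattice vectors with $\|w_l\|\le2C_0$. For a function $e$ from tags to $E^u$, put
$$E(x;\bt,\bw)=\sum_lb_l(x)\bigl(w_l+A^{-d_l}e(t_l)\bigr).$$

\begin{lemma}\label{coarse}
There are $\epsilon\in(0,1)$ and a function $e$ from tags to the unit ball of $E^u$, with $e(*)=q^u$, such that for all shapes, points $x$ and lists:
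\begin{itemize}
\item[(E1)] if $t_0\ne\tilde t_0$, then $\|(E(x;\bt,\bw)-E(x;\tilde\bt,0))^u\|\ge\epsilon$;
\item[(E2)] the projection of $E(x;\bt,\bw)+B$ to $\T^N$ is at distance at least $\epsilon$ from $\cZ$, and also from $z_0$ if $t_0\ne*$;
\item[(E3)] any $u+1$ points of $E^u$ lying within $\epsilon$ of the values of $e$ at $u+1$ distinct tags, respectively, are affinely independent.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many shapes and lists. By compactness it suffices to prove, for almost every choice of the values $e(t)$, $t\ne*$, that the distances in (E1) and (E2) are nonzero and that (E3) holds for the values themselves. The last assertion is clear.

In (E1), one of $t_0,\tilde t_0$ is a tag $t\ne*$. It occurs only once in the formula, because the other cells have slots different from that of the center, and its weight $b_0(x)$ is positive. In (E2), the cells of positive weight at $x$ have distinct slots by (W1), and hence distinct tags. Either one of these is a tag $t\ne*$, which is so whenever $t_0\ne*$, or else $E(x;\bt,\bw)$ projects to $z_0$ and \eqref{homoclinic} applies.

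Fix all values of $e$ except $e(t)$. If one of the distances vanishes at $x$, then taking unstable parts yields one of countably many equations, each expressing $e(t)$ as a locally Lipschitz function of $x$ on the set where the weight of $t$ is positive. Since $n<u$, the solutions form a null set in $E^u$. Fubini's theorem completes the proof.
\end{proof}

Put $\eta=\epsilon/(8L)$ and $C_1=L(2C_0+2)$. Given a function $f$ from addresses to the unit ball of $E^u$, set
$$c(a,*)=e(*),\qquad c(a,t)=e(t)+\eta f(a)\quad(t\ne*).$$

Fix an address $a'$. It determines the shape of the predecessor of a cell $\tau$ with this address, and the position $x$ of $x_\tau$ in the center of that shape. Let $a$ be an address whose slot is that of the center. A {\bf completion} of $a$ consists of a list $\bt$ with $t_0\ne*$ and a list $(a_l)$ with $a_0=a$ that occurs as the list of addresses around some generation cell of this shape. Its {\bf value} is $\sum_lb_l(x)A^{-d_l}c(a_l,t_l)$. Distinct addresses $a,\tilde a$ {\bf conflict under} $a'$ if they have completions whose values $V,\tilde V$ satisfy
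\begin{equation}\label{conflict}
\Bigl\|A^k\Bigl(V-\tilde V+\sum_lb_l(x)w_l^u\Bigr)\Bigr\|\le C_1\quad\text{for some list }\bw.
\end{equation}
This relation is symmetric.

\begin{lemma}\label{fine}
For large $k$ there is an $f$ such that, under each $a'$, each address conflicts with fewer than $K$ others.
\end{lemma}

\begin{proof}
Choose the values of $f$ independently and uniformly in the unit ball of $E^u$. Fix $a'$ and $a$. Condition on $f(a)$ and on the values of $f$ at all addresses whose slot is not that of the center. For $\tilde a\ne a$, the expression in parentheses in \eqref{conflict} is then a constant minus $b_0(x)\eta f(\tilde a)$. Since $A^k$ multiplies volume in $E^u$ by $M(A)^k$, the inequality has probability at most $CM(A)^{-k}$. By Lemma \ref{addresses}(ii) there are at most $C$ choices of the two completions and of $\bw$.

Thus the events ``$\tilde a$ conflicts with $a$'' are conditionally independent, and each has probability at most $CM(A)^{-k}$. The probability that $K$ of them occur is at most $(C\theta^kM(A)^{-k})^K$. The sum of these bounds over the at most $C\theta^{2k}$ pairs $(a',a)$ tends to $0$ by \eqref{K}.
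\end{proof}

Fix such an $f$. For each $a'$, assign numbers from $\{1,\ldots,K\}$ to the addresses so that addresses in conflict under $a'$ receive different numbers; this can be done greedily. Write $a(\tau)$ for the address of a generation cell $\tau$. Its tag $t(\tau)$ is $*$ if $\tau$ is special. Otherwise $t(\tau)$ consists of the slot of $\tau$ and the number assigned to $a(\tau^-)$ under $a(\tau)$. From now on the code is
$$c(\tau)=c(a(\tau),t(\tau)).$$
It depends only on the tiling and the clock.

\section{From decorations to substitutions}

A {\bf decoration} of $T$ is a clock $P$ together with a height function $H$ for this code. Two decorations are {\bf equivalent} if they differ by constants in $k\Z$ and $\Z^N$. A decoration of $T$ induces one of each translate of $T$. It also induces one of $\Phi(T)$, by giving the cell $\Lambda\sigma$, of level $\ell(\sigma)-1$, the values $P(\sigma)$ and $AH(\sigma)$. The latter operation replaces $\Gamma$ by $A\circ\Gamma\circ\Lambda^{-1}$.

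Let $R$ be a constant, to be fixed below. The {\bf window} of a cell $\sigma$ of level $j$ consists of the cells $\sigma'$ with $j-3k^2\le\ell(\sigma')\le j$ that come within distance $R$ of $\sigma$ in the norm $|\cdot|_{\ell(\sigma')}$. The {\bf color} of $\sigma$ records:
\begin{itemize}
\item the window, moved by $v\mapsto\Lambda^j(v-x_\sigma)$, with types and relative levels;
\item the values of $P$ modulo $k$ on the window;
\item the values of $A^jH$ on its generation cells, up to a common lattice vector.
\end{itemize}

\begin{lemma}\label{colors}
There is an $R$ such that, for large $k$:
\begin{itemize}
\item[(i)] only finitely many colors occur;
\item[(ii)] the color of a cell determines the colors of its children;
\item[(iii)] all cells of index $7k^2$, in all decorated tilings, have the same color.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By FLC there are finitely many windows. The generation cells of a window descend from the neighbors of a single generation cell, in a number of generations bounded in terms of $k$. By (H2) and \eqref{close}, the differences between their values of $A^jH$ are bounded.

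(ii) Let $\sigma$ have level $j$. Any cell of level at most $j$ in the window of a child is in the window of $\sigma$. Let $\tau$ be a cell of level $j+1$ in the window of a child. Its ancestors back to level $j-3k^2$ are in the window of $\sigma$, so $P(\tau)$ modulo $k$ is determined by (P1).

If $\tau$ is a generation cell, then $H(\tau)$ is computed by (H1) from the heights and codes on $\cN(\tau^-)$. These codes are determined by the addresses of the cells of $\cN(\tau^-)$ and of their predecessors. Every cell involved in this computation has level at least $j-4k$. It is reached from $\tau^-$ by passing to ancestors and by a bounded number of moves to a touching cell whose level differs by at most $1$. So it lies within $C'(\kappa^{k-1}R+\Delta)$ of $\sigma$ in its own norm, where $C'$ depends only on $\Lambda$. With $R=2C'\Delta$ and $k$ large, all of these cells are in the window of $\sigma$.

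(iii) Take $k$ so large that $\kappa^{k-1-2s}(R+\Delta)\le\Delta$. A cell $\tau$ of the window has the level of some $\omega_i$ with $i\ge4k^2$, and lies in the $(R+\Delta)$-neighborhood of $\omega_i$. For $d=k-1$ and $d=k$, it therefore lies in the $\Delta$-neighborhood of $\omega_{i-d+2s}$, and hence in $\omega_{i-d}$ by \eqref{deep}. In particular, the window lies in $\omega_{3k^2}$. By Lemma \ref{clock} and (P1), the window and the values of $P$ modulo $k$ on it are the same in all cases.

If $\tau$ is a generation cell, the same observation and (W3) show that $\tau^-$ is one of the special cells $\omega_{i-d}$ and that $\tau$ lies in its core. Then (H1) determines $H(\tau)$ from $H(\tau^-)$ alone. All heights in the window are thus determined, by fixed formulas, from the height of $\omega_{4k^2-1}$.
\end{proof}

Let $\Psi$ have as prototiles the colored cells that descend from a cell with the color in (iii), rescaled to level $0$, with the rule given by (ii). Since $\Phi$ is primitive, every cell has descendants of index $7k^2$ at all sufficiently high levels. So $\Psi$ is primitive. It inherits FLC and non-periodicity from $\Phi$, and is therefore a coloring of $\Phi$. In particular, $\Psi$ is a homeomorphism of $\OS$.

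A tiling $S\in\OS$ assigns a color to every cell of $\pi(S)$, through the tilings $\Psi^j(S)$. These colors come from a decoration of $\pi(S)$, unique up to equivalence. To see this, note that the colors determine $P$ modulo $k$. They also determine the differences of $P$ and $H$ between neighbors, and between a cell and its parent or predecessor, and so between any two cells. Each instance of the conditions (P1), (P2), (H1), (H2) involves finitely many cells. It holds because every finite patch of $\Psi^{-J}(S)$ occurs, with all its descendants, in some decorated tiling. We can therefore define
$$G(S)=\Gamma(0)+\Z^N.$$
Then $G(S-v)=\Gamma(v)+\Z^N$ and $G\circ\Psi=F_A\circ G$.

\begin{lemma}\label{continuous}
The map $G$ is continuous.
\end{lemma}

\begin{proof}
Given $J$, any tiling close enough to $S$ has the form $S'-v$, where $v$ is small and $\Psi^{-J}(S')$ agrees with $\Psi^{-J}(S)$ on a large ball. The decorations of $S$ and $S'$ can be normalized to agree near $0$ on all levels from $-J$ on. Let $\Gamma'$ belong to $S'$. By Lemma \ref{shadow}(i), $\Gamma'(v)-\Gamma(v)$ has zero unstable part, and its stable part tends to $0$ as $J\to\infty$. Since $\Gamma$ is continuous, so is $G$.
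\end{proof}

Call $T\in\OP$ {\bf generic} if, for every $i\ge s$, the origin lies in cells of index $i$ at arbitrarily large positive and negative levels. The generic tilings form a $\Phi$-invariant set. It has full measure, because $\Phi$ is ergodic and $\mu$ has full support.

\begin{lemma}\label{tight}
A generic tiling has exactly one preimage under $\pi$. Hence $\Psi$ is tight.
\end{lemma}

\begin{proof}
Take cells of index $7k^2+2s$ that contain $0$, with levels tending to $-\infty$. By \eqref{deep}, their ancestors of index $7k^2$ contain arbitrarily large balls about $0$. By Lemma \ref{colors}, the colors of these ancestors and of all their descendants are the same for every preimage.
\end{proof}

\section{Geometric realization}\label{realization}

We take $k$ large enough for all the preceding lemmas and for the estimates below. The constants $C_0,C_1,q,\epsilon,\eta$ do not depend on it.

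Suppose that $G(S)=G(\tilde S)$, and choose the decorations so that $\Gamma(0)=\tilde\Gamma(0)$. Generation cells $\tau$ of $S$ and $\tilde\tau$ of $\tilde S$ are {\bf matched} if they have the same level, address and tag, and both $\varphi_\tau(0)$ and $\varphi_{\tilde\tau}(0)$ are positive.

\begin{prop}\label{decode}
The predecessors of matched cells are matched. If there are matched cells of arbitrarily high level, then $\pi(S)=\pi(\tilde S)$.
\end{prop}

\begin{proof}
Let $\tau,\tilde\tau$ be matched, with predecessors $\sigma\in\cG_m$ and $\tilde\sigma\in\tilde\cG_{\tilde m}$. The predecessors have the same level $j$ and the same shape, and $\varphi_\sigma(0)$ and $\varphi_{\tilde\sigma}(0)$ are positive. Let $\sigma_l$ and $\tilde\sigma_l$ be their corresponding neighbors, and let $x$ be the common position of $x_\tau$ and $x_{\tilde\tau}$ in the shape. By Lemma \ref{shadow}(ii), the lattice vectors $w_l=A^j(H(\sigma_l)-\tilde H(\tilde\sigma_l))$ have norm at most $2C_0$. Put
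$$Z=A^j\bigl(Y_m(x_\tau)-\tilde Y_{\tilde m}(x_{\tilde\tau})\bigr)=\sum_lb_l(x)\Bigl(w_l+A^{-d_l}\bigl(c(\sigma_l)-c(\tilde\sigma_l)\bigr)\Bigr).$$
By (H1) and Lemma \ref{shadow}(ii), $\|A^{\ell(\tau)-j}Z\|\le2C_0+2$. Hence
\begin{equation}\label{small}
\|A^kZ^u\|\le C_1.
\end{equation}
In particular, $\|Z^u\|\le C_1\kappa^k<\epsilon/2$. Replacing each code by its coarse part changes $Z$ by at most $2L\eta=\epsilon/4$. So (E1) forces $t(\sigma)=t(\tilde\sigma)$.

It remains to compare addresses. If $t(\sigma)=*$ or $t(\tau)=*$, then $a(\sigma)=a(\tilde\sigma)=a_*$. Otherwise \eqref{small} shows that $a(\sigma)$ and $a(\tilde\sigma)$ are equal or conflict under $a(\tau)$. They were assigned the same number, since $t(\tau)=t(\tilde\tau)$, so they are equal. This proves the first statement.

By induction, translation by $v=x_{\tilde\tau}-x_\tau$ carries each iterated predecessor of $\tau$, together with its neighbors, to the corresponding cells of $\tilde S$, preserving types. By (W1) these neighbors cover the $r$-neighborhood of that predecessor, and such neighborhoods exhaust $\R^n$. Thus $\pi(\tilde S)=\pi(S)+v$. Finally, $|v|_{\ell(\tau)}\le2(\Delta+r)$, so $v\to0$ as $\ell(\tau)\to\infty$.
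\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have constructed a tight coloring $\Psi$ and a continuous semi-conjugacy $G$. Three properties remain to be checked.

\smallskip
\noindent\emph{The fibers are bounded.} Let $S_1,\ldots,S_p$ lie in one fiber of $G$ and have distinct images under $\pi$. Choose their decorations with a common value of $\Gamma(0)$. For each $J$, each of them has a generation cell that contains $0$ and has level in $[J,J+k)$. If $p$ exceeded $k$ times the number of address--tag pairs, then two of these cells would be matched for every $J$. Some pair of tilings would recur for infinitely many $J$, contradicting Proposition \ref{decode}. Since the fibers of $\pi$ are bounded, so are those of $G$.

\smallskip
\noindent\emph{Almost every fiber is a point.} Let $\pi(S)$ be generic and let $G(\tilde S)=G(S)$. By Lemma \ref{clock} and (W3), for arbitrarily large $j$ the tiling $S$ has special cells $\sigma$ and $\tau$, of levels $j$ and $j+k$, such that both cores contain $0$ and $\tau$ lies in the core of $\sigma=\tau^-$. Both have code $q^u$. Since $A^kq^u=A^kq-A^kq^s$ and $A^kq^s$ is small, (H1) gives
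$$H(\tau)=H(\sigma)+A^{-j}q.$$
Apply Lemma \ref{shadow}(i) at $\tau$ to the unstable part of $\Gamma(0)$, and Lemma \ref{shadow}(ii) at $\sigma$ to its stable part. For $0\le i<k$ we get
$$A^{j+i}\bigl(\Gamma(0)-H(\sigma)\bigr)=A^iq^u+A^{i-k}q^u+y^u+y^s,$$
where $\|y^u\|\le C_0\kappa^k$ and $y^s\in\frac12B$. One of $z_i$ and $z_{i-k}$ is within $C\kappa^{k/2}$ of $0$. So, for large $k$, the point $F_A^{j+i}G(S)$ lies within $\epsilon/4$ of $z+\frac12B$, where $z=z_0$ if $i=0$ and $z\in\cZ$ if $0<i<k$.

On the other hand, $\tilde S$ has a generation cell $\tilde\sigma$ that contains $0$ and has level $j+i$ for some $0\le i<k$. By Lemma \ref{shadow}(i) and (H2), the point $F_A^{j+i}G(\tilde S)$ lies within $L\eta+C_0\kappa^k\le\epsilon/4$ of the projection of a set $E(x;\bt,\bw)+\frac12B$ with $t_0=t(\tilde\sigma)$. Since $G(S)=G(\tilde S)$, property (E2) forces $i=0$ and $t(\tilde\sigma)=*$. Thus $\sigma$ and $\tilde\sigma$ are matched. Proposition \ref{decode} gives $\pi(S)=\pi(\tilde S)$, and Lemma \ref{tight} gives $S=\tilde S$.

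\smallskip
\noindent\emph{The map $G^*$ is injective.} Let $\sigma$ be a generation cell of index at least $4k^2$ and level $j$ in some $S\in\OS$. Consider the cells $\tau$ of level $j$ in $\sigma^{(2s)}$. There are more than $N$ of them by (S3), and they belong to the generation of $\sigma$ by \eqref{const}. They differ in their last $2s$ steps, so their tags are distinct. They lie in the core of $\sigma^-$ by (W3), since $k\ge4s$, so they have a common height $H_0$. By (W2) and Lemma \ref{shadow}(i), the vector $A^j(\Gamma(x_\tau)-H_0)^u$ is within $\eta+C_0\kappa^k<\epsilon$ of $e(t(\tau))$. By (E3), the displacements $D(S,v)=\Gamma(v)-\Gamma(0)$ span $E^u$. Lemma \ref{displacement}(ii) now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exists}]
On the unit circle, $|x^{m+1}-1|\le2<a$. By Rouch\'e's theorem, $x^{m+1}+ax-1$ has no root on the circle and exactly one inside it. A sign change places that root in $(0,1/a)$. The product of the roots is $\pm1$, so $M(A)>a\ge\theta$. Every other root satisfies $|x|^m=|a-1/x|<a+1\le\lambda^m$. Thus \eqref{cond} holds. On the set of generic tilings, $\pi^{-1}$ is single-valued and hence continuous, and $G\circ\pi^{-1}$ is injective.
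\end{proof}

\section{Necessity of the hypotheses}\label{necessity}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $G$ be a realization of a tight coloring $\Psi$. Since $\Psi$ acts on translation orbits by $\Lambda$, its topological entropy is at least $\log\theta$. A finite-to-one factor map between compact metric systems preserves topological entropy (\cite[Theorem 17]{Bo}). Hence $M(A)\ge\theta$.

Let $\xi A=\nu\xi$ with $\xi\ne0$ and $|\nu|>1$, and put $g=\xi D$. By Lemma \ref{displacement}(iii), $g\ne0$. By \eqref{cocycle},
\begin{equation}\label{growth}
|g(S,v)|=|\nu|^{-j}|g(\Psi^jS,\Lambda^jv)|\le C|\nu|^{-j}(1+|\Lambda^jv|).
\end{equation}
Letting $j\to\infty$ shows that $|\nu|\le\rho(\Lambda)$.

Now assume the additional hypotheses. Then $W$ acts minimally on $\OS$. Indeed, a nonempty closed $W$-invariant set projects onto $\OP$, so it contains every tiling that is alone in its $\pi$-fiber. These tilings form a nonempty translation-invariant set, which is dense.

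Suppose that $|\nu|>\lambda$. By \eqref{growth}, $g(S,w)=0$ for all $S$ and all $w\in W$. Expanding $g(S,v+w)$ in two ways gives $g(S-w,v)=g(S,v)$. By minimality, $g$ is independent of $S$. It is then a nonzero linear function of $v$ with $g\circ\Lambda=\nu g$, so $\nu$ is an eigenvalue of $\Lambda$. This is impossible, because eigenvalues of $A$ are units. Hence $\rho(A)\le\lambda$.

Finally, $\rho(A)^2$ and $M(A)$ are, up to sign, products of eigenvalues of $A$, so they are units. The numbers $\lambda^2$ and $\theta$ are, up to sign, products of algebraic integers that are not units. So both inequalities are strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Here $W=\R^n$ and $\theta=\lambda^n$. Each eigenvalue $\nu$ of $\Lambda$ satisfies $\nu\bar\nu=\lambda^2$, so none is a unit unless $\lambda$ is. Theorems \ref{main} and \ref{converse} give the equivalence. We have seen that \eqref{cond} implies $u>n$, and $E^s\ne0$ because $\det A=\pm1$. So $N\ge n+2$. If $\lambda\ge2$, then $\lambda^{n+1}\ge\max\{4,\lambda^n+2\}$, and Corollary \ref{exists} applies with $m=n+1$.
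\end{proof}

\begin{proof}[Proof of Proposition \ref{obstructions}]
(i) The map $G^*$ intertwines $F_A^*$ with $\Phi^*$, so it vanishes rationally. It then vanishes, as $H^1(\OP;\Z)$ is torsion free. By Lemma \ref{displacement}(ii), $D=0$. So $G$ is constant on a dense translation orbit.

(ii) There are distinct tilings $S,S'$ that agree on an open half-space $U$ (compare \cite{BO}). To find them, take distinct tilings that agree on a large Euclidean ball, and enlarge the ball until it meets a tile they do not share. Move the point of contact to the origin and let the radius tend to infinity. By FLC, a subsequence converges to such a pair.

For $v\in U$ far enough from $\partial U$, Lemma \ref{displacement}(i) gives a small vector $z(v)\in E^s$ that represents $G(S'-v)-G(S-v)$ and is continuous in $v$. The increments of $z$ are differences of displacements, so they also lie in $E^u$. Hence $z$ is constant. Since $z(v)\to0$ as $v$ recedes from $\partial U$, we conclude that $G(S-v)=G(S'-v)$.
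\end{proof}

\end{document}
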